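\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\kb}{\bar\varkappa}
\newcommand{\Ek}{E_{\mathrm{kin}}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\title{Well-posedness and stability for a system coupling the Navier--Stokes equations with a fluid membrane: the case with inertia}
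\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a vesicle immersed in a three-dimensional viscous incompressible fluid. Its membrane is an inextensible viscous surface fluid with mass and with the Canham--Helfrich bending energy. Earlier results on strong solutions neglect either the inertia or the surrounding fluid. We prove local existence and uniqueness for the full system. We also prove that a non-spherical equilibrium is stable if and only if it is a local minimizer of the bending energy at fixed area and volume, and that the nearby solutions are then global and converge. The proof adapts an idea of Badra and Takahashi: the bulk fluid acts on the structure as an added mass and as a damping of order one.
\end{abstract}

\tableofcontents

\section{Introduction}
This article deals with the motion of a vesicle in a viscous incompressible fluid. The membrane of the vesicle is itself a two-dimensional fluid: it has a mass and a viscosity, it is locally inextensible, and it resists bending. We work in three space dimensions and we keep all the inertial terms.

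Let $\Omega\subset\mathbb R^3$ be a bounded connected open set with smooth boundary. We call \emph{membrane} a closed connected embedded surface $\Sigma$, of any genus, that bounds a domain compactly contained in $\Omega$. Let $n$ be its outer unit normal. We set
\[
P=I-n\otimes n,\qquad S=\nabla_\Sigma n,\qquad \varkappa=\div_\Sigma n,\qquad
D_\Sigma v=\tfrac12P\left(\nabla_\Sigma v+(\nabla_\Sigma v)^*\right)P .
\]
The Canham--Helfrich energy \cite{He} with spontaneous curvature $\varkappa_0\in\mathbb R$, and its gradient with respect to normal variations, are
\begin{equation}\label{helfrich}
\W(\Sigma)=\frac12\int_\Sigma(\varkappa-\varkappa_0)^2,\qquad
\W'=-\Delta_\Sigma\varkappa-(\varkappa-\varkappa_0)|S|^2+\frac12(\varkappa-\varkappa_0)^2\varkappa .
\end{equation}
At time $t$, the membrane $\Gamma(t)$ splits $\Omega$ into an inner part $\Omega^-(t)$ and an outer part $\Omega^+(t)$. The velocity $v$, the pressure $p$ and the surface pressure $\varpi$ satisfy
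\begin{equation}\label{sys}
\left\{\begin{array}{rl}
\rho\left(\partial_tv+(v\cdot\nabla)v\right)=\div\T(v,p),\quad \div v=0&\text{in }\Omega^\pm(t),\\
v=0&\text{on }\partial\Omega,\\
\jump{v}=0,\quad \mathcal V=v\cdot n,\quad \div_{\Gamma(t)}v=0&\text{on }\Gamma(t),\\
\dot v=\div_{\Gamma(t)}\left(2\nu D_{\Gamma(t)}v-\varpi P\right)-\W'n+\jump{\T(v,p)}n&\text{on }\Gamma(t),
\end{array}\right.
\end{equation}
and $\Gamma(0)$ and $v(0)=v^0$ are given. Here $\mathcal V$ is the normal velocity of $\Gamma(t)$, $\dot v$ is the material derivative, $\jump{\cdot}$ is the outer trace minus the inner trace, and
\[
\T(v,p)=2\mu Dv-pI,\qquad Dv=\tfrac12\left(\nabla v+(\nabla v)^*\right).
\]
The density $\rho$ and the viscosity $\mu$ are positive constants in each phase, and $\nu>0$. The surface density and the bending rigidity are positive, and the units are chosen so that both equal $1$.

Along a solution, the area of $\Gamma(t)$ and the volume of $\Omega^-(t)$ are constant, and
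\begin{equation}\label{energy}
\frac{d}{dt}\left(\Ek+\W(\Gamma(t))\right)=-\mathcal D,
\end{equation}
where
\[
\Ek=\frac12\int_\Omega\rho|v|^2+\frac12\int_{\Gamma(t)}|v|^2,\qquad
\mathcal D=2\int_\Omega\mu|Dv|^2+2\nu\int_{\Gamma(t)}|D_{\Gamma(t)}v|^2 .
\]
A membrane is an \emph{equilibrium} if $\W'$ is a linear combination of $1$ and $\varkappa$. It then gives a solution with $v=0$ and constant pressures. By the isoperimetric inequality a round sphere cannot change its shape, and we leave this case aside.

Throughout the article, $\Gamma$ is a smooth membrane which is not a round sphere. We write $N,\bar P,\bar S,\kb,\Omega^\pm$ for the objects attached to it, and $\mathcal F=\Omega^+\cup\Omega^-$. By Alexandrov's theorem \cite{Al}, $\kb$ is not constant. For functions defined on $\Gamma$, the symbols $\nabla,\div,\Delta,D$ stand for the tangential operators.

A membrane close to $\Gamma$ is described by a small function $h:\Gamma\to\mathbb R$. Let $\phi(x,\cdot)$ be the inverse, near $0$, of $r\mapsto\int_0^r\det(I+r'\bar S(x))\,dr'$. We put
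\[
\eta(x)=x+\phi(x,h(x))N(x),\qquad \Gamma_h=\eta(\Gamma),\qquad X=\mathrm{id}+\mathrm{Ext}\left(\phi(\cdot,h)N\right).
\]
Here $\mathrm{Ext}$ is a fixed linear extension operator, bounded from $H^r(\Gamma)$ to $H^{r+1/2}(\Omega)$ for all $r>0$, whose values are supported in a fixed compact subset of $\Omega$. If $h$ is small in $H^3(\Gamma)$, then $X$ is a diffeomorphism of $\Omega$. Let $J$ be the area element of $\eta$. When $\Gamma(t)=\Gamma_{h(t)}$, we define $u,q,\tau,\pi,c$ by
\begin{equation}\label{unknowns}
v\circ X=\frac{\nabla X}{\det\nabla X}\,u,\qquad p\circ X=q,\qquad
v\circ\eta=\frac{d\eta(\tau)+(\partial_th)\,n\circ\eta}{J},\qquad \varpi\circ\eta=\pi+c(t).
\end{equation}
The field $\tau$ is tangent to $\Gamma$ and $\pi$ has mean value zero. We normalize the pressure by $\int_{\Omega^+}q=0$.

We abbreviate $H^r(\Gamma)$ to $H^r$, with norm $|f|_r=\|(1-\Delta)^{r/2}f\|_{L^2}$, and $\ip{\cdot}{\cdot}$ is the scalar product of $L^2(\Gamma)$. We fix smooth vector fields $Z_1,Z_2,Z_3$, compactly supported in $\Omega$, such that $Z_i=\bar Pe_i$ on $\Gamma$. For a word $I=(i_1,\dots,i_j)$ of length $|I|=j$, let $Z^I=(Z_{i_1}\cdot\nabla)\cdots(Z_{i_j}\cdot\nabla)$. On $\Gamma$, $\nabla^jh$ is the array $(Z^Ih)_{|I|=j}$. In the fluid we use the spaces
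\[
H^{r,m}=\left\{f\ ;\ Z^If\in H^r(\mathcal F)\ \text{for}\ |I|\le m\right\}\supset H^{r+m}(\mathcal F).
\]
We write $L^2H^r$ for $L^2(0,T;H^r)$, and so on. For $r\in\mathbb R$ and an integer $\sigma\ge1$, let
\begin{align*}
\V^r&=L^2H^{r+1/2}\cap C^0H^{r-1/2}\cap H^1H^{r-3/2},\\
\E^\sigma&=\left\{h\in L^2H^{\sigma+5/2}\cap L^\infty H^{\sigma+2}\ ;\ \partial_th\in\V^\sigma\cap L^\infty H^\sigma\right\},\\
\U^\sigma&=\left(L^2H^{2,\sigma-1}\cap C^0H^{1,\sigma-1}\cap H^1H^{0,\sigma-1}\right)\times L^2H^{1,\sigma-1}.
\end{align*}
An intersection carries the sum of the norms. In $\V^r$ and $\U^\sigma$, the supremum in time is bounded by the other norms and by the norm of the initial value, uniformly in $T\le1$. The positive constants $C$ and $c_*$ may change from line to line, and up to Section~\ref{sec_fix} they do not depend on $T\le 1$. The unknown is $y=(y_1,y_2)\in\Y^\sigma=\Y_1^\sigma\times\Y_2^\sigma$, with
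\[
y_1=(h,u,q,c)\in\Y^\sigma_1=\E^\sigma\times\U^\sigma\times L^2(0,T),\qquad
y_2=(\tau,\pi)\in\Y_2^\sigma=\V^{\sigma+1}\times L^2H^{\sigma+1/2}.
\]
Its state at time $t$ is $y[t]=(h,\partial_th,\tau,u)(t)$, with the norm
\[
\|y[t]\|_\sigma=|h(t)|_{\sigma+2}+|\partial_th(t)|_\sigma+|\tau(t)|_{\sigma+1/2}+\|u(t)\|_{H^{1,\sigma-1}}.
\]

On the initial conditions we assume
\begin{equation}\label{adm}
\Gamma(0)=\Gamma_{h^0},\qquad v^0\in H^1_0(\Omega),\qquad\div v^0=0,\qquad\div_{\Gamma(0)}v^0=0 .
\end{equation}
They determine $y[0]=(h^0,h^1,\tau^0,u^0)$ through \eqref{unknowns}. Our first result is local in time.

\begin{Theorem}\label{T1}
Let $s\ge3$ be an integer and let $R>0$. There exist $\delta,T>0$ such that, for all data satisfying \eqref{adm}, $\|y[0]\|_s\le R$ and $|h^0|_{s+2}\le\delta$, system \eqref{sys} has a unique solution $y\in\Y^s$ on $[0,T]$. Two such solutions satisfy
\[
\|y-y'\|_{\Y^{s-1}}\le C\|y[0]-y'[0]\|_{s-1}.
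\]
\end{Theorem}

With $h^0=0$, this covers every smooth non-spherical initial membrane and every $v^0\in H^{s+1}(\mathcal F)$ satisfying \eqref{adm}. No smallness and no further compatibility condition is required.

We say that $\Gamma$ is a \emph{local minimizer} if $\W(\Gamma_h)\ge\W(\Gamma)$ whenever $|h|_{s+2}$ is small and $\Gamma_h$ has the same area and volume as $\Gamma$. Our second result shows that this property characterizes stability. It needs no assumption on the second variation.

\begin{Theorem}\label{T2}
Let $s\ge3$ be an integer and let $\Gamma$ be an equilibrium. Consider data satisfying \eqref{adm} for which $\Gamma(0)$ has the same area and volume as $\Gamma$.
\begin{enumerate}
\item Assume that $\Gamma$ is a local minimizer. There exist $\delta,\gamma,C>0$ such that, if $\|y[0]\|_s\le\delta$, the solution is global and there is an equilibrium $\Gamma_{h_\infty}$ with $\W(\Gamma_{h_\infty})=\W(\Gamma)$ and
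\[
\|y[t]\|_s\le C\|y[0]\|_s^\gamma,\qquad |h(t)-h_\infty|_{s+1}+\Ek(t)\le C(1+t)^{-\gamma}\qquad(t\ge0).
\]
The convergence is exponential if the kernel of the constrained second variation of $\W$ at $\Gamma$ is generated by the rigid motions.
\item Assume that $\Gamma$ is not a local minimizer. There exist $\varepsilon>0$ and data with $v^0=0$ and $|h^0|_{s+2}$ arbitrarily small whose solutions reach $|h|_0+\Ek^{1/2}=\varepsilon$ in finite time.
\end{enumerate}
\end{Theorem}

For $\varkappa_0=0$, the first part applies for instance to the smooth embedded minimizers that Schygulla \cite{Sc} constructed for every isoperimetric ratio.

Both theorems rest on the following linear system for $y_1=(h,u,q,c)$:
\begin{equation}\label{lin}
\left\{\begin{array}{c}
\rho\,\partial_tu-\div\T(u,q)=f,\quad\div u=0\quad\text{in }\mathcal F,\\
u=0\quad\text{on }\partial\Omega,\qquad u=(\partial_th)N+\tau+k\quad\text{on }\Gamma,\\
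(I+K)\partial_{tt}h+\Delta^2h+\alpha:\nabla^4h+\beta\cdot\nabla\partial_th=N\cdot\jump{\T(u,q)}N+c\,\kb+g\quad\text{on }\Gamma,\\
\ip{\kb}{\partial_th}=a(t),\qquad (h,\partial_th,u)(0)=(h^0,h^1,u^0).
\end{array}\right.
\end{equation}
The fields $\tau,k,\beta$ are given and tangent to $\Gamma$. The operator
\[
Kh=-\kb\,\Delta^{-1}(\kb h)
\]
is nonnegative and of order $-2$. Here $\Delta^{-1}$ is the inverse of $\Delta$ on functions of mean value zero, extended by zero on the constants.

\begin{Theorem}\label{T3}
Let $\sigma\ge2$ be an integer. There exist $\varepsilon_0,C_0>0$, a function $\omega_0(T)$ tending to $0$ with $T$, and for each $M\ge1$ a time $T_M>0$, with the following property. Assume $T\le T_M$ and
\[
\|\alpha\|_{L^\infty H^{\sigma+1/2}}\le\varepsilon_0,\qquad\|\partial_t\alpha\|_{L^\infty H^1}+\|\beta\|_{L^\infty H^\sigma}\le M .
\]
Assume that $u^0\in H^1_0(\Omega)$ is divergence free, that $u^0=h^1N+\tau(0)+k(0)$ on $\Gamma$, that $\ip{\kb}{h^1}=a(0)$, and that
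\[
\mathsf D=\|y[0]\|_\sigma+\|f\|_{L^2H^{0,\sigma-1}}+\|g\|_{L^2H^{\sigma-1/2}}+\|k\|_{\V^\sigma}+\|a'\|_{L^2(0,T)}+\omega_0(T)\|\tau\|_{\V^{\sigma+1}}
\]
is finite. Then \eqref{lin} has a solution such that
\begin{equation}\label{linest}
\|y_1\|_{\Y_1^\sigma}\le C_0\,\mathsf D .
\end{equation}
Every solution in $\Y_1^{\sigma+1}$ satisfies \eqref{linest}. If $\sigma\ge3$, the solution is unique in $\Y^\sigma_1$.
\end{Theorem}

\begin{Remark}
System \eqref{sys} is the model computed by Barrett, Garcke and N\"urnberg \cite{BGN} and by Garcke, N\"urnberg and Zhao \cite{GNZ}. For its origins see \cite{Scr,HZE,AD}. As far as we know, strong solutions had been obtained only for reduced versions of it.

Without any inertia the problem is parabolic. In that case K\"ohne and Lengeler \cite{KL} proved local well-posedness, and Lengeler \cite{Le} proved the asymptotic stability of local minimizers. Without the bulk fluid, local well-posedness is due to Wang, Zhang and Zhang \cite{WZZ} and to Abels, Liu and Poiatti \cite{ALP}. Cheng, Coutand and Shkoller \cite{CCS} keep the inertia of the bulk fluid, but their membrane is massless and extensible. Undamped structures with mass are treated in \cite{BT1,BT2,SS,BMSS,Liu}, for linear beams and shells that move in one prescribed direction.
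\end{Remark}

\begin{Remark}
The surface viscosity does not regularize the normal motion, because $D_\Sigma(\psi n)=\psi S$ contains no derivative of $\psi$. The height therefore solves a quasilinear plate equation without structural damping. We rely on the idea that Badra and Takahashi \cite{BT1,BT2} used to obtain a Gevrey semigroup for a beam. Once the fluid is eliminated, it acts as a nonnegative added mass and as a damping which is coercive in $H^{1/2}$, and a curved geometry is handled by commutator estimates. Since our coefficients depend on time, we carry this out in the time variable rather than on the resolvent, and at every order of regularity. We obtain that $\partial_th$ has one derivative more than the load $g$. This gain absorbs the third-order nonlinear terms, and it provides the compactness needed for large times.

Other ingredients are borrowed as well. Muha and Schwarzacher \cite{MS} transfer the dissipation of a fluid to the displacement of a shell by a multiplier similar to the one in Step~3 of Section~\ref{sec_est}. Bounding in a high norm and contracting in a lower one is classical, and is used for membranes in \cite{ALP}. Section~\ref{sec_stab} uses Simon's gradient inequality \cite{Si}, as \cite{Le} does, and a modified energy in the manner of Haraux and Jendoubi \cite{HJ}. The finite-dimensional analogue of Theorem~\ref{T2} for gradient flows is in \cite{AK}.

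We do not treat the case $\nu=0$. Moreover, $\delta$ depends on $\Gamma$ in Theorem~\ref{T1}, so we reach a neighborhood in $H^{s+2}$ of each smooth shape and not every shape of class $H^{s+2}$.
\end{Remark}

In Section~\ref{sec_cv} we write \eqref{sys} on the reference configuration and split it into \eqref{lin} and a Stokes system on $\Gamma$. Section~\ref{sec_op} introduces the operator that represents the bulk fluid, and Section~\ref{sec_com} proves its coercivity at higher order. Theorems~\ref{T3}, \ref{T1} and~\ref{T2} are then proved in Sections~\ref{sec_lin}, \ref{sec_fix} and~\ref{sec_stab}. The geometric computations are in Appendix~\ref{app}.

\section{Change of variables and linearization}\label{sec_cv}
\subsection{The system written on the reference configuration}
From now on, $n,P,S,\varkappa,\W'$ are composed with $\eta$ and regarded as functions on $\Gamma$. We set
\[
\mathsf A\zeta=J^{-1}\left(d\eta(\bar P\zeta)+(\zeta\cdot N)n\right),\qquad
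\mathsf B=\frac{\nabla X}{\det\nabla X},\qquad
\nabla^X=\left((\nabla X)^{-1}\right)^*\nabla,\qquad\Delta^X=\nabla^X\cdot\nabla^X .
\]
Thus $v\circ\eta=\mathsf A(\tau+(\partial_th)N)$ and $v\circ X=\mathsf Bu$.

We use two generic symbols for tensor-valued functions that are defined and smooth as long as $(h,\nabla h)$ is small:
\begin{itemize}
\item $\Psi$ is any function of $(x,h,\nabla h,\nabla^2h,\partial_th,\tau)$;
\item $\Phi$ is any function of $(x,h,\nabla h,\nabla^2h)$ that vanishes when $(h,\nabla h,\nabla^2h)=0$.
\end{itemize}
An expression such as $\Psi\cdot(F_1,F_2)$ is a linear combination of the components of $F_1$ and $F_2$ with coefficients of type $\Psi$.

We show in Appendix~\ref{app} that \eqref{sys} is equivalent to the following equations. The bulk equations and the continuity of the velocity become the first two lines of \eqref{lin}, with
\begin{align}
f&=-\rho\,\partial_t\left((\mathsf B-I)u\right)-\rho\left((\mathsf Bu-\partial_tX)\cdot\nabla^X\right)(\mathsf Bu)
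+\mu\left(\Delta^X(\mathsf Bu)-\Delta u\right)-(\nabla^X-\nabla)q,\label{deff}\\
k&=(\mathsf B^{-1}\mathsf A-I)\left(\tau+(\partial_th)N\right).\label{defk}
\end{align}
The field $k$ is always tangent to $\Gamma$. The equations of the membrane become
\begin{gather}
\begin{split}
\partial_{tt}h+\Delta^2h+\alpha:\nabla^4h+\beta\cdot\nabla\partial_th
={}&N\cdot\jump{\T(u,q)}N+(\pi+c)\kb\\
&+\Phi\cdot(\nabla^3h,\pi+c)+\Psi\cdot(1,\nabla\tau)+r_1,
\end{split}\label{normal}\\
\begin{split}
\partial_t\tau-2\nu\bar P\div D\tau+\nabla\pi
={}&\bar P\jump{2\mu Du}N+\Psi_1\cdot(\nabla^3h,\nabla\partial_th)\\
&+\Phi\cdot(\nabla^2\tau,\nabla\pi)+\Psi\cdot(1,\nabla\tau)+r_2,
\end{split}\label{tangent}\\
\div\tau+\varkappa\,\partial_th=0.\label{inext}
\end{gather}
Here $\alpha$ is of type $\Phi$ and does not depend on $\nabla^2h$, while $\beta$ and $\Psi_1$ are of type $\Psi$. Each term of \eqref{tangent} is tangent to $\Gamma$, and
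\begin{equation}\label{defr}
r_1=Jn\cdot\jump{\T(v,p)\circ X}n-N\cdot\jump{\T(u,q)}N,\qquad
r_2=\mathsf A^{-1}P\jump{\T(v,p)\circ X}n-\bar P\jump{\T(u,q)}N .
\end{equation}

\subsection{The linear systems}
Let $\Psi_1^0$ be $\Psi_1$ with the argument $\tau$ replaced by $\tau^0$. We write the right-hand side of \eqref{tangent} as $G=G_1+G_2$, where
\begin{equation}\label{defG}
\begin{split}
G_1&=\bar P\jump{2\mu Du}N+\Psi_1^0\cdot(\nabla^3h,\nabla\partial_th),\\
G_2&=(\Psi_1-\Psi^0_1)\cdot(\nabla^3h,\nabla\partial_th)+\Phi\cdot(\nabla^2\tau,\nabla\pi)+\Psi\cdot(1,\nabla\tau)+r_2 .
\end{split}
\end{equation}
Separating the mean value in \eqref{inext}, we see that this equation is equivalent to $\ip{\kb}{\partial_th}=a$ and $\div\tau=d$, where
\begin{equation}\label{defad}
a=-\ip{\varkappa-\kb}{\partial_th},\qquad d=-\varkappa\,\partial_th+|\Gamma|^{-1}\ip{\varkappa}{\partial_th}.
\end{equation}
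Hence $y_2=(\tau,\pi)$ solves the surface Stokes system
\begin{equation}\label{sstokes}
\partial_t\tau-2\nu\bar P\div D\tau+\nabla\pi=G,\qquad\div\tau=d,\qquad\tau(0)=\tau^0 .
\end{equation}

\begin{Proposition}\label{Psurf}
Let $\sigma\ge2$. Let $G\in L^2H^{\sigma-1/2}$ and $\tau^0\in H^{\sigma+1/2}$ be tangent, let $d\in\V^\sigma$ have mean value zero, and assume $\div\tau^0=d(0)$. Then \eqref{sstokes} has a unique solution in $\Y^\sigma_2$, and
\[
\|y_2\|_{\Y_2^\sigma}\le C\left(\|G\|_{L^2H^{\sigma-1/2}}+\|d\|_{\V^\sigma}+|\tau^0|_{\sigma+1/2}\right).
\]
\end{Proposition}
\begin{proof}
Subtracting $\nabla\Delta^{-1}d\in\V^{\sigma+1}$ from $\tau$, we may assume $d=0$. The projection $\mathbb P=I-\nabla\Delta^{-1}\div$ is bounded on tangent fields in every $H^r$ and commutes with the nonnegative Hodge Laplacian. On divergence-free fields, $-2\bar P\div D$ is the Hodge Laplacian minus twice the Gauss curvature. Therefore $\mathbb S=-2\nu\mathbb P\bar P\div D$ is self-adjoint and nonnegative on these fields, and for $r\ge 0$ the domain of $(I+\mathbb S)^{r/2}$ consists of those which belong to $H^r$. The spectral theorem gives the estimate for the solution of $\partial_t\tau+\mathbb S\tau=\mathbb PG$. The equation then gives $\nabla\pi$.
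\end{proof}

The term $\pi\kb$ in \eqref{normal} is not a perturbation, since $\pi$ depends on $\partial_{tt}h$. Indeed, the divergence of \eqref{sstokes} yields $\pi=\Delta^{-1}(\kb\,\partial_{tt}h)+\pi_0$, with
\begin{equation}\label{defpi}
\pi_0=\Delta^{-1}\left((\varkappa-\kb)\partial_{tt}h+\partial_t\varkappa\,\partial_th+\div\left(G_1+G_2+2\nu\bar P\div D\tau\right)\right).
\end{equation}
So $\pi\kb=-K\partial_{tt}h+\pi_0\kb$: the inextensibility produces an added mass. We set
\begin{equation}\label{defg}
g=\pi_0\kb+\Phi\cdot(\nabla^3h,\pi+c)+\Psi\cdot(1,\nabla\tau)+r_1,
\end{equation}
the last three terms being those of \eqref{normal}. Then \eqref{sys} is equivalent to the pair of systems \eqref{lin} and \eqref{sstokes}, in which $\alpha,\beta,f,k,g,a,G,d$ are the functions of $y$ defined above.

\section{Definition and properties of the fluid operator}\label{sec_op}
Let $V$ be a vector field on $(0,T)\times\Gamma$ with zero flux, that is $\ip VN=0$. We consider
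\begin{equation}\label{stokes}
\left\{\begin{array}{c}
\rho\,\partial_tu-\div\T(u,q)=f,\quad\div u=0\quad\text{in }\mathcal F,\\
u=0\ \text{ on }\partial\Omega,\qquad u=V\ \text{ on }\Gamma,\qquad u(0)=u^0,
\end{array}\right.
\end{equation}
and we choose $q$ with mean value zero in each of $\Omega^+$ and $\Omega^-$.

To differentiate this system along $\Gamma$ we use
\[
\Z_iu=(Z_i\cdot\nabla)u-(u\cdot\nabla)Z_i+(\div Z_i)u,\qquad \Z^I=\Z_{i_1}\cdots\Z_{i_j}.
\]
The operator $\Z_i$ generates the Piola transforms along the flow of $Z_i$, and this flow preserves $\Gamma$ and $\Omega^\pm$. Hence $\Z_i$ preserves the condition $\div u=0$. It also acts on vector fields defined on $\Gamma$, where it preserves tangency and the condition of zero flux. The operators $\Z^I$ and $Z^I$ define equivalent norms on $H^{r,m}$.

Since $\Z_i$ has a scalar principal part, its commutator with a differential operator has at most the order of that operator. For a regular solution of \eqref{stokes} and $|I|=j\ge1$, we thus have
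\begin{equation}\label{commuted}
\begin{gathered}
\rho\,\partial_t\Z^Iu-\div\T(\Z^Iu,Z^Iq)=\Z^If+f_I,\qquad
\jump{\T(\Z^Iu,Z^Iq)}N=\Z^I\left(\jump{\T(u,q)}N\right)+g_I,\\
\|f_I\|_{L^2(\mathcal F)}+|g_I|_{1/2}+\|Z^Iq\|_{L^2(\mathcal F)}\le C\left(\|u\|_{H^{2,j-1}}+\|q\|_{H^{1,j-1}}\right).
\end{gathered}
\end{equation}

\begin{Proposition}\label{Pstokes}
Let $\sigma\ge1$, $f\in L^2H^{0,\sigma-1}$ and $V\in\V^\sigma$ with zero flux. Let $u^0\in H^1_0(\Omega)\cap H^{1,\sigma-1}$ be divergence free, with $u^0=V(0)$ on $\Gamma$. Then \eqref{stokes} has a unique solution in $\U^\sigma$, and
\begin{equation}\label{st1}
\|(u,q)\|_{\U^\sigma}\le C\left(\|f\|_{L^2H^{0,\sigma-1}}+\|V\|_{\V^\sigma}+\|u^0\|_{H^{1,\sigma-1}}\right).
\end{equation}
There is a function $\omega_0(T)$ tending to $0$ with $T$ such that, if $f=0$, $u^0=0$ and $V$ is tangent, then
\begin{equation}\label{st2}
\|(u,q)\|_{\U^\sigma}\le\omega_0(T)\left(\|V\|_{L^\infty H^{\sigma+1/2}}+\|\partial_tV\|_{L^2H^{\sigma-1}}\right).
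\end{equation}
\end{Proposition}
\begin{proof}
We use two classical facts in each of the domains $\Omega^\pm$ (see \cite{Ga,So}). First, the solution $WV$ of the stationary Stokes system without force, with the boundary values of \eqref{stokes}, satisfies
\begin{equation}\label{lift}
\|WV\|_{H^r(\mathcal F)}\le C|V|_{r-1/2}\qquad(r=0,1,2).
\end{equation}
The case $r=0$ follows from the $H^2$ regularity by transposition. Second, the Stokes operator with Dirichlet conditions is positive and self-adjoint, with compact resolvent, on the divergence-free $L^2$ fields with zero normal trace. Its domain lies in $H^2\cap H^1_0$. Solving for $u-WV$ with this operator gives the case $\sigma=1$ of \eqref{st1}.

Assume $(u,q)\in\U^j$ with $j<\sigma$, and let $|I|=j-1$. Take difference quotients of $(\Z^Iu,Z^Iq)$ along the flow of $Z_i$, with the Piola transform for the velocity. They solve \eqref{stokes} with data that are bounded in the spaces of the case $\sigma=1$. Hence $(u,q)\in\U^{j+1}$. The case $\sigma=1$, applied to \eqref{commuted}, then gives \eqref{st1} by induction.

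If $V$ is tangent, $WV$ has zero normal trace. By \eqref{lift}, $W$ is compact from $L^2(\Gamma)$ to $L^2(\mathcal F)$. Given $\varepsilon>0$, we subtract from $WV$ its projection on sufficiently many Stokes eigenfunctions. This gives another divergence-free lifting $W_\varepsilon$ of the tangent fields, with
\[
\|W_\varepsilon V\|_{L^2(\mathcal F)}\le\varepsilon|V|_0,\qquad\|W_\varepsilon V\|_{H^2(\mathcal F)}\le C_\varepsilon|V|_{3/2}.
\]
The fields $\Z^IV$ are tangent, so we can use $W_\varepsilon$ at each step of the induction. For $f=0$ and $u^0=0$ we get
\[
\|(u,q)\|_{\U^\sigma}\le C\varepsilon\|\partial_tV\|_{L^2H^{\sigma-1}}+C_\varepsilon T^{1/2}\|V\|_{L^\infty H^{\sigma+1/2}},
\]
with $C$ independent of $\varepsilon$. This proves \eqref{st2}.
\end{proof}

Let $\V_0^\sigma$ be the space of the vector fields $V\in\V^\sigma$ with zero flux and $V(0)=0$. For such a field, let $(u_V,q_V)$ be the solution of \eqref{stokes} with $f=0$ and $u^0=0$, and define
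\[
\mathbb LV=-\jump{\T(u_V,q_V)}N .
\]
We call $V\in\V^\sigma_0$ \emph{regular} if it is smooth and vanishes near $t=0$. Regular fields are dense in $\V_0^\sigma$, and for them $(u_V,q_V)$ is smooth up to the boundary in each phase.

\begin{Proposition}\label{PL}
For $\sigma\ge1$, $V\in\V_0^\sigma$ and $t\in[0,T]$,
\begin{gather}
\|\mathbb LV\|_{L^2H^{\sigma-1/2}}\le C\|V\|_{\V^\sigma},\label{Lbound}\\
\int_0^t\ip{\mathbb LV}{\partial_tV}\ge0,\qquad\int_0^t\ip{\mathbb LV}{V}\ge c_*\int_0^t|V|_{1/2}^2 .\label{Lpos}
\end{gather}
\end{Proposition}
\begin{proof}
The traces on $\Gamma$ map $H^{1,\sigma-1}$ into $H^{\sigma-1/2}$, so \eqref{Lbound} follows from \eqref{st1}. It is then enough to prove \eqref{Lpos} for regular $V$. For a divergence-free $\varphi\in H^1_0(\Omega)$, an integration by parts gives
\[
\ip{\mathbb LV}{\varphi}=\int_\Omega\rho\,\partial_tu_V\cdot\varphi+2\int_\Omega\mu\,Du_V:D\varphi .
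\]
The choice $\varphi=\partial_tu_V$ gives the first inequality. The choice $\varphi=u_V$, Korn's inequality in $H^1_0(\Omega)$ and the trace theorem give the second.
\end{proof}

The two inequalities \eqref{Lpos} are the counterparts in the time variable of the positivity of the added mass and of the coercivity of the damping in \cite{BT1,BT2}.

\section{Commutator estimates}\label{sec_com}
We now extend the second inequality of \eqref{Lpos} to higher derivatives. For $|I|=\sigma$, \eqref{Lbound} bounds $\Z^I\mathbb LV$ only in $L^2H^{-1/2}$. The commutator is better by one derivative.

\begin{Lemma}\label{Lcom}
If $|I|=\sigma\ge1$ and $V$ is regular, then
\[
\|\Z^I\mathbb LV-\mathbb L\Z^IV\|_{L^2H^{1/2}}\le C\|V\|_{\V^\sigma}.
\]
\end{Lemma}
\begin{proof}
By \eqref{commuted}, the pair $(\tilde u,\tilde q)=(\Z^Iu_V-u_{\Z^IV},\,Z^Iq_V-q_{\Z^IV})$ solves \eqref{stokes} with force $f_I$ and with zero boundary and initial values. Moreover
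\[
\Z^I\mathbb LV-\mathbb L\Z^IV=g_I-\jump{\T(\tilde u,\tilde q)}N .
\]
By \eqref{commuted} and \eqref{st1}, the norms of $f_I$ in $L^2L^2$, of $g_I$ in $L^2H^{1/2}$ and of the two mean values of $\tilde q$ in $L^2(0,T)$ are at most $C\|V\|_{\V^\sigma}$. We conclude by applying \eqref{st1} with $\sigma=1$ to $(\tilde u,\tilde q)$.
\end{proof}

Let $\mathcal H$ be the orthogonal complement of the functions $1$ and $\kb$ in $L^2(\Gamma)$, let $\Pi$ be the orthogonal projection onto $\mathcal H$, and let
\[
\Lambda=(I-\Pi\Delta\Pi)^{1/2}.
\]
Then $\Lambda$ commutes with $\Pi$, and $\Lambda^2$ differs from $1-\Delta$ by a smoothing operator of finite rank. In particular $|\Lambda^rf|_0$ is equivalent to $|f|_r$ for every $r\in\mathbb R$. For a scalar function $V$ such that $VN\in\V_0^\sigma$, we set
\[
LV=N\cdot\mathbb L(VN).
\]

\begin{Corollary}\label{Cgarding}
For $\sigma\ge1$, $VN\in\V_0^\sigma$ and $t\in[0,T]$,
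\[
\int_0^t\ip{LV}{\Lambda^{2\sigma}V}\ge c_*\int_0^t|V|^2_{\sigma+1/2}-CT^{1/2}\|V\|_{\V^\sigma}^2 .
\]
\end{Corollary}
\begin{proof}
By density we may assume that $\mathbf V=VN$ is regular. On $\Gamma$, the operator $\sum_{|I|=\sigma}(\Z^I)^*\Z^I$ has principal symbol $|\xi|^{2\sigma}I$. Hence
\[
(\Lambda^{2\sigma}V)N=\sum_{|I|=\sigma}(\Z^I)^*\Z^I\mathbf V+\mathcal RV,
\]
with $\mathcal R$ of order $2\sigma-1$, and
\[
\ip{LV}{\Lambda^{2\sigma}V}=\sum_{|I|=\sigma}\ip{\mathbb L\Z^I\mathbf V}{\Z^I\mathbf V}
+\sum_{|I|=\sigma}\ip{\Z^I\mathbb L\mathbf V-\mathbb L\Z^I\mathbf V}{\Z^I\mathbf V}+\ip{\mathbb L\mathbf V}{\mathcal RV}.
\]
By Lemma~\ref{Lcom} and \eqref{Lbound}, the time integrals of the last two terms are bounded by
\[
C\|V\|_{\V^\sigma}\|V\|_{L^2H^{\sigma-1/2}}\le CT^{1/2}\|V\|^2_{\V^\sigma}.
\]
For the first term we use \eqref{Lpos} and the inequality $|V|^2_{\sigma+1/2}\le C\sum_{|I|=\sigma}|\Z^I\mathbf V|_{1/2}^2+C|V|^2_{\sigma-1/2}$.
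\end{proof}

\section{Proof of Theorem \ref{T3}}\label{sec_lin}
In this section $\varepsilon=\varepsilon_0+MT^{1/2}$ is at most $1$, and the constants do not depend on $M$.

\subsection{Elimination of the fluid}
Since $u$ is divergence free and $\tau+k$ is tangent, a solution of \eqref{lin} satisfies $\ip{1}{\partial_th}=0$. Together with $\ip{\kb}{\partial_th}=a$ and $h(0)=h^0$, this determines $h_*=(I-\Pi)h$ from the data. The function $h_*$ takes its values in the span of $1$ and $\kb$, and its norm in $W^{1,\infty}(0,T)\cap H^2(0,T)$ is at most $C\mathsf D$. We set
\[
z=\Pi h,\qquad V_*=e^{-t\Lambda^2}\Pi h^1,\qquad V=\partial_tz-V_* .
\]
Then $\|V_*\|_{\V^\sigma}\le C\mathsf D$ and $V(0)=0$.

Let $(u_*,q_*)$ solve \eqref{stokes} with the data $f$, $u^0$ and the boundary value
\[
\left((V_*+\partial_th_*)N+\tau(0)+k\right)+\left(\tau-\tau(0)\right).
\]
We apply \eqref{st2} to the last bracket and \eqref{st1} to the rest. This gives $\|(u_*,q_*)\|_{\U^\sigma}\le C\mathsf D$. The first two lines of \eqref{lin} now mean that
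\[
(u,q)=(u_*,q_*)+(u_{VN},q_{VN})+(0,c_0(t)\mathbf 1_{\Omega^-})
\]
for some function $c_0$. In that case
\[
N\cdot\jump{\T(u,q)}N=N\cdot\jump{\T(u_*,q_*)}N-LV+c_0 .
\]
The projection of the third line of \eqref{lin} on $\mathcal H$ is therefore
\begin{equation}\label{red}
\partial_{tt}z+\Lambda^4z+\Pi\left(K\partial_{tt}z+(\Delta^2-\Lambda^4)z+\mathcal Bz+LV\right)=\Pi\tilde g,\qquad
(z,\partial_tz)(0)=(\Pi h^0,\Pi h^1),
\end{equation}
where $\mathcal Bz=\alpha:\nabla^4z+\beta\cdot\nabla\partial_tz$ and
\[
\tilde g=g+N\cdot\jump{\T(u_*,q_*)}N-(I+K)\partial_{tt}h_*-\Delta^2h_*-\mathcal Bh_*,\qquad
\|\tilde g\|_{L^2H^{\sigma-1/2}}\le C\mathsf D .
\]
As $1$ and $\kb$ are linearly independent, the projection on $\mathcal H^\perp$ determines $c_0$ and $c$. Their norms in $L^2(0,T)$ are at most $C(\mathsf D+\|z\|_{\E^\sigma})$. It remains to solve \eqref{red} and to prove
\begin{equation}\label{goal}
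\mathsf z:=\|z\|_{\E^\sigma}\le C\mathsf D .
\end{equation}

\subsection{Estimation of the height}\label{sec_est}
Let $z\in\E^{\sigma+1}$ be a solution of \eqref{red}. This regularity justifies the computations below. We put
\[
\ell=\mathsf D+\varepsilon\,\mathsf z+\|\partial_{tt}z\|_{L^2H^{\sigma-5/2}} .
\]
We have $\|V\|_{\V^\sigma}\le C(\mathsf z+\mathsf D)$. Since $V(0)=0$ and $\|\partial_tz\|_{L^2H^{\sigma-1/2}}\le T^{1/2}\mathsf z$, we also have $\|V\|_{\V^{\sigma-1}}\le C\ell$. The operators $K$ and $\Delta^2-\Lambda^4$ have orders $-2$ and $2$. Using \eqref{Lbound} at the level $\sigma-1$, we find
\begin{equation}\label{low}
\left\|\tilde g-K\partial_{tt}z-(\Delta^2-\Lambda^4)z\right\|_{L^2H^{\sigma-1/2}}+\|\mathcal Bz\|_{L^2H^{\sigma-3/2}}+\|LV\|_{L^2H^{\sigma-3/2}}\le C\ell .
\end{equation}

\emph{Step 1: the added masses.} We multiply \eqref{red} by $\partial_tV$ and integrate in time. By the nonnegativity of $K$ and the first inequality of \eqref{Lpos},
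\[
\|\partial_tV\|_{L^2L^2}\le\left\|\tilde g-(I+K)\partial_tV_*-\Delta^2z-\mathcal Bz\right\|_{L^2L^2}\le C\left(\mathsf D+MT^{1/2}\mathsf z\right).
\]
Here we used that $\mathsf z$ bounds $z$ in $L^\infty H^4$ and $\partial_tz$ in $L^\infty H^1$. By interpolation, for every $\kappa>0$,
\begin{equation}\label{step1}
\ell\le(\kappa+\varepsilon)\,\mathsf z+C_\kappa\left(\mathsf D+MT^{1/2}\mathsf z\right).
\end{equation}

\emph{Step 2: the damping.} We multiply \eqref{red} by $\Lambda^{2\sigma}\partial_tz$ and integrate over $(0,t)$. As $\partial_tz=V+V_*$, Corollary~\ref{Cgarding} and \eqref{Lbound} give
\begin{equation}\label{s2a}
\int_0^t\ip{LV}{\Lambda^{2\sigma}\partial_tz}\ge c_*\int_0^t|\partial_tz|^2_{\sigma+1/2}-C\ell(\mathsf z+\ell).
\end{equation}
We claim that
\begin{equation}\label{s2b}
\left|\int_0^t\ip{\mathcal Bz}{\Lambda^{2\sigma}\partial_tz}\right|\le C\ell\,\mathsf z .
\end{equation}
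The operator $\Lambda^{2\sigma}-\sum_{|I|=\sigma}(Z^I)^*Z^I$ has order $2\sigma-1$, so its contribution is at most $C\ell\,\mathsf z$ by \eqref{low}. Let $|I|=\sigma$ and $Y=Z^Iz$. With $\tilde\alpha_{ijkl}=\frac12(\alpha_{ijkl}+\alpha_{klij})$, we write
\[
Z^I\mathcal Bz=\sum_{i,j,k,l}(Z_iZ_j)^*\left(\tilde\alpha_{ijkl}Z_kZ_lY\right)+\beta\cdot\nabla\partial_tY+b_I .
\]
The remainder $b_I$ is a combination, with smooth coefficients, of the products
\[
\nabla^i\alpha\,\nabla^jz\quad(i\le\sigma,\ j\le\sigma+3,\ i+j\le\sigma+4),\qquad
\nabla^i\beta\,\nabla^j\partial_tz\quad(i,j\le\sigma,\ i+j\le\sigma+1).
\]
In dimension two, the product is continuous from $H^{r_1}\times H^{r_2}$ to $H^{-1/2}$ if $r_1,r_2\ge-1/2$ and $r_1+r_2>1/2$ (see \cite{RS}). We apply this rule with $(\alpha,z)\in H^{\sigma+1/2}\times H^{\sigma+5/2}$ and with $(\beta,\partial_tz)\in H^\sigma\times H^\sigma$. In every case $r_1+r_2\ge\sigma-1\ge1$. Hence $\|b_I\|_{L^2H^{-1/2}}\le C\varepsilon\,\mathsf z$, whereas $\|\partial_tY\|_{L^2H^{1/2}}\le C\mathsf z$.

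The other two terms, multiplied by $\partial_tY$, give
\[
\frac12\left[\int_\Gamma\tilde\alpha(\nabla^2Y,\nabla^2Y)\right]_0^t
-\frac12\int_0^t\!\!\int_\Gamma\left(\partial_t\tilde\alpha(\nabla^2Y,\nabla^2Y)+(\div\beta)|\partial_tY|^2\right).
\]
The bracket is at most $C\varepsilon_0\mathsf z^2$. The functions $\partial_t\tilde\alpha$ and $\div\beta$ are bounded by $CM$ in $L^\infty L^4$. The functions $\nabla^2Y$ and $\partial_tY$ are bounded by $C\mathsf z$ in $L^\infty L^2\cap L^2L^4$, because $H^{1/2}\subset L^4$. So the double integral is at most $CMT^{1/2}\mathsf z^2$, and \eqref{s2b} is proved.

From \eqref{low}, \eqref{s2a} and \eqref{s2b} we obtain
\begin{equation}\label{step2}
\|\partial_tz\|^2_{L^\infty H^\sigma}+\|z\|^2_{L^\infty H^{\sigma+2}}+\|\partial_tz\|^2_{L^2H^{\sigma+1/2}}\le C\ell(\mathsf z+\ell).
\end{equation}

\emph{Step 3: the gain on the displacement.} We multiply \eqref{red} by $\Lambda^{2\sigma+1}z$ and integrate by parts in time. By \eqref{low} and \eqref{step2},
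\[
\int_0^T|\Lambda^{\sigma+5/2}z|_0^2\le\int_0^T|\Lambda^{\sigma+1/2}\partial_tz|_0^2-\Big[\ip{\Lambda^\sigma\partial_tz}{\Lambda^{\sigma+1}z}\Big]_0^T+C\ell\,\mathsf z\le C\ell(\mathsf z+\ell).
\]
Then \eqref{red} and \eqref{low} give the same bound for $\|\partial_{tt}z\|^2_{L^2H^{\sigma-3/2}}$.

Altogether $\mathsf z^2\le C\ell(\mathsf z+\ell)$, so that $\mathsf z\le C\ell$. In \eqref{step1} we choose $\kappa$ and $\varepsilon_0$ small, and then $MT^{1/2}$ small. This gives \eqref{goal}, and hence \eqref{linest} for the solutions in $\Y_1^{\sigma+1}$. For $\sigma\ge3$, we take $\varepsilon_0$ and $T_M$ suitable also for the level $\sigma-1$, and the estimate at that level gives uniqueness in $\Y_1^\sigma$.

\subsection{Existence}
Let $\Pi_j$ be the orthogonal projection on the first $j$ eigenfunctions of $\Lambda$ in $\mathcal H$. We replace $\Pi$ by $\Pi_j$ in \eqref{red} and in the definition of $V_*$, and we look for $z$ with values in the range of $\Pi_j$. The three multipliers of Section~\ref{sec_est} lie in this range, and $\Pi_j$ commutes with $\Lambda$. So any solution satisfies \eqref{goal}, uniformly in $j$.

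We regard this problem as a linear equation for $\partial_tV\in L^2(0,T;\operatorname{Ran}\Pi_j)$. The operator
\[
\partial_tV\mapsto\Pi_j\left((I+K)\partial_tV+LV\right)
\]
is bounded and coercive by Proposition~\ref{PL}, hence invertible. The remaining terms involve only $z$ and $\partial_tz$, so they are compact functions of $\partial_tV$. By \eqref{goal} the homogeneous equation has only the zero solution, and the Fredholm alternative gives a solution $z_j$.

A subsequence of $(z_j)$ converges weakly-$*$ in $\E^\sigma$. The equation is linear and $L$ is bounded by \eqref{Lbound}, so the limit solves \eqref{red} and satisfies \eqref{goal}. This proves Theorem~\ref{T3}.\qed

\section{Proof of the local in time existence for (\ref{sys})}\label{sec_fix}
\subsection{Estimation of the nonlinear terms}
Let $\sigma\in\{s-1,s\}$, $R_*>0$ and $0<T\le\delta\le1$. We set
\[
\mathfrak B^\sigma=\left\{y\in\Y^\sigma\ ;\ \|y\|_{\Y^\sigma}\le R_*,\ |h(0)|_{\sigma+2}\le\delta\right\}.
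\]
In this section $C$ may depend on $R_*$, and $\omega$ is any quantity that tends to $0$ with $\delta$ when $R_*$ is fixed. Let $F$ map $\mathfrak B^\sigma$ into a normed space. We say that $F$ is \emph{controlled} in this space if
\[
\|F(y)\|\le C,\qquad\|F(y)-F(y')\|\le C\|y-y'\|_{\Y^\sigma},
\]
and that $F$ is \emph{negligible} if
\[
\|F(y)\|\le\omega,\qquad\|F(y)-F(y')\|\le\omega\|y-y'\|_{\Y^\sigma}+C\|y[0]-y'[0]\|_\sigma .
\]
We use three rules.
\begin{itemize}
\item A continuous bilinear product of a controlled map and a negligible map is negligible.
\item A map that is controlled in $L^4$ or $L^\infty$ in time is negligible in $L^2$ in time.
\item The spaces $L^\infty H^r$ for $r>1$, $L^\infty H^r(\Omega)$ for $r>3/2$ and $\V^r$ for $r\ge2$ are algebras, uniformly in $T$. In each of them, a smooth function of controlled maps is controlled, and a smooth function of negligible maps that vanishes with them is negligible.
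\end{itemize}
The last rule follows from Moser's estimates (see \cite{RS}). For the time derivative in $\V^r$, one uses that $H^{r-1/2}$ multiplies $H^{r-3/2}$.

\begin{Lemma}\label{Lnl}
If $\delta$ is small, the following statements hold.
\begin{enumerate}
\item The map $\alpha$ is negligible in $L^\infty H^{\sigma+1/2}$. The maps $\partial_t\alpha$ and $\beta$ are controlled in $L^\infty H^1$ and in $L^\infty H^\sigma$.
\item The maps $f$, $k$ and $a'$ are negligible in $L^2H^{0,\sigma-1}$, $\V^\sigma$ and $L^2(0,T)$. The maps $g$ and $G_2$ are negligible in $L^2H^{\sigma-1/2}$.
\item The pair $(G_1,d)$ depends only on $(y_1,\tau^0)\in\Y_1^\sigma\times H^{\sigma+1/2}$. It is a bounded and Lipschitz function of these variables with values in $L^2H^{\sigma-1/2}\times\V^\sigma$, with constants that depend only on a bound for $(y_1,\tau^0)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We have $|h(t)-h(0)|_\sigma\le T\|h\|_{\E^\sigma}$. Interpolating with the bound in $L^\infty H^{\sigma+2}$, we get
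\[
\|h\|_{L^\infty H^{\sigma+3/2}}+\|h\|_{\V^{\sigma+1}}\le C\left(|h(0)|_{\sigma+2}+T^{1/4}\|h\|_{\E^\sigma}\right).
\]
Similarly, $\|\tau-\tau^0\|_{L^\infty H^{\sigma-1/2}}\le T^{1/2}\|\tau\|_{\V^{\sigma+1}}$. So $h$ and $\tau-\tau^0$ are negligible in these spaces, and the change of variables is well defined. It follows that every $\Psi$ is controlled in $L^\infty H^\sigma$, and that every $\Phi$, as well as $\Psi_1-\Psi_1^0$, is negligible in $L^\infty H^{\sigma-1/2}$. Since $\alpha$ depends only on $(x,h,\nabla h)$, we obtain the first statement.

The third statement follows from \eqref{defG} and \eqref{defad}, because $\nabla^2h$ and $\partial_th$ belong to the algebra $\V^\sigma$ and the traces of $Du$ belong to $L^2H^{\sigma-1/2}$.

We turn to the second statement, beginning with the bulk terms. Let $m=\sigma-1$. By the Leibniz rule and the Sobolev embeddings in dimension three,
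\[
H^{2,m}\cdot H^{r,m}\subset H^{r,m}\quad(0\le r\le2),\qquad H^{1,m}\cdot H^{1/2,m}\subset H^{0,m}.
\]
The matrices $\mathsf B-I$ and $(\nabla X)^{-1}-I$ are negligible in $L^\infty H^{\sigma+1}(\Omega)\subset L^\infty H^{2,m}$. Hence
\[
(\mathsf B-I)\partial_tu,\qquad\Delta^X(\mathsf Bu)-\Delta u,\qquad(\nabla^X-\nabla)q
\]
are negligible in $L^2H^{0,m}$. Next, $\partial_tX$ is controlled in $L^\infty H^{\sigma+1/2}(\Omega)$. So $\partial_t\mathsf B$ is controlled in $L^\infty H^{1/2,m}$ and $\mathsf Bu-\partial_tX$ is controlled in $L^\infty H^{1,m}$. By interpolation, $\nabla^X(\mathsf Bu)$ is controlled in $L^4H^{1/2,m}$. The remaining terms of \eqref{deff} are thus controlled in $L^4H^{0,m}$, and $f$ is negligible.

In the same way, $\T(v,p)\circ X-\T(u,q)$ is negligible in $L^2H^{1,m}$. As $J-1$, $n-N$ and $\mathsf A^{-1}P-\bar P$ are of type $\Phi$, the terms $r_1,r_2$ of \eqref{defr} are negligible in $L^2H^{\sigma-1/2}$.

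The map $\xi\mapsto(\nabla\,\mathrm{Ext}\,\xi)|_\Gamma$ is bounded from $H^{r+1}$ to $H^r$ for $r>0$, hence from $\V^{\sigma+1}$ to $\V^\sigma$. So $\mathsf B^{-1}\mathsf A-I$ is negligible in $\V^\sigma$, and so is $k$.

The functions $\nabla^3h$, $\nabla\partial_th$, $\nabla^2\tau$, $\nabla\pi$ and $\pi+c$ are controlled in $L^2H^{\sigma-1/2}$, and $\nabla\tau$ is controlled in $L^\infty H^{\sigma-1/2}$. Therefore $G_2$ and $g-\pi_0\kb$ are negligible in $L^2H^{\sigma-1/2}$.

It remains to treat $\pi_0$ and $a'$. The product $(\varkappa-\kb)\partial_{tt}h$ is negligible in $L^2H^{\sigma-3/2}$, and $\partial_t\varkappa\,\partial_th$ is controlled in $L^\infty H^{\sigma-2}$. This shows that $a'$ is negligible. The functions $\nabla^2\tau$, $\nabla^3h$ and $\nabla\partial_th$ are controlled in $L^\infty H^{\sigma-3/2}$. The trace inequality
\[
\left|(Du)|_\Gamma\right|^2_{\sigma-1}\le C\|u\|_{H^{1,m}}\|u\|_{H^{2,m}}
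\]
holds on both sides of $\Gamma$, so $G_1$ is controlled in $L^4H^{\sigma-3/2}$. The argument of $\Delta^{-1}$ in \eqref{defpi} is thus negligible in $L^2H^{\sigma-5/2}$, and $\pi_0$ is negligible in $L^2H^{\sigma-1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Let $y\in\mathfrak B^s$ have an initial state as in the theorem. We define $\hat y=(\hat y_1,\hat y_2)$, with the same initial state, in two steps. First, $\hat y_1$ solves \eqref{lin} with $\alpha,\beta,f,g,k,a,\tau$ computed from $y$. Then $\hat y_2$ solves \eqref{sstokes} with $G=G_1(\hat y_1,\tau^0)+G_2(y)$ and $d=d(\hat y_1)$. The values $k(0)$, $a(0)$ and $d(0)$ depend only on $y[0]$, and the compatibility conditions of both systems follow from \eqref{adm}.

For $\delta$ small, Lemma~\ref{Lnl} allows us to apply Theorem~\ref{T3} with some $M=M(R_*)$. We get
\[
\|\hat y_1\|_{\Y_1^s}\le C_0R+\omega\le R_1:=C_0R+1 .
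\]
Proposition~\ref{Psurf} and Lemma~\ref{Lnl} then give $\|\hat y_2\|_{\Y_2^s}\le R_2$ for $\delta$ small, where $R_2$ depends only on $R$ and $R_1$. We fix $R_*=R_1+R_2+1$. Then $\hat y\in\mathfrak B^s$.

Let $y'$ be a second element as above, and mark with a prime the associated quantities. The difference $\hat y_1-\hat y_1'$ belongs to $\Y^s_1$. It solves \eqref{lin} with the coefficients $\alpha,\beta$, with the differences of the data, and with the additional load
\begin{equation}\label{extra}
-(\alpha-\alpha'):\nabla^4\hat h'-(\beta-\beta')\cdot\nabla\partial_t\hat h'.
\end{equation}
In $L^2H^{s-3/2}$, the norm of $\nabla^4\hat h'$ is at most $C$ and the norm of $\nabla\partial_t\hat h'$ is at most $CT^{1/2}$. By Lemma~\ref{Lnl} with $\sigma=s-1$, the norm of \eqref{extra} in this space is at most
\[
\omega\|y-y'\|_{\Y^{s-1}}+C\|y[0]-y'[0]\|_{s-1}.
\]
Estimate \eqref{linest} with $\sigma=s-1$ gives a bound of the same form for $\hat y_1-\hat y_1'$. Proposition~\ref{Psurf} then gives one for $\hat y_2-\hat y_2'$. For $\delta$ small we have obtained
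\begin{equation}\label{contr}
\|\hat y-\hat y'\|_{\Y^{s-1}}\le\tfrac12\|y-y'\|_{\Y^{s-1}}+C\|y[0]-y'[0]\|_{s-1}.
\end{equation}

By weak-$*$ compactness, the elements of $\mathfrak B^s$ with a given initial state form a closed subset of $\Y^{s-1}$. This subset is not empty: it contains the result of the two steps above performed with $\alpha,\beta,f,g,G_2$ equal to zero, with $k$ and $a$ constant in time, and with $\tau$ the evolution of $\tau^0$ by the Hodge heat flow. The contraction principle gives a fixed point, which solves \eqref{sys}. The Lipschitz estimate follows from \eqref{contr}.

For uniqueness, let $y'$ be this solution and let $y\in\Y^s$ be another one with the same data. The proof of \eqref{contr} uses the bound in $\Y^s$ only for $\hat y'$. It therefore applies to $\hat y=y$ and $\hat y'=y'$ on any interval $[0,T']$ on which $\|y\|_{\Y^{s-1}}\le R_*$. On such an interval $y=y'$, and this norm is in fact at most $R_*-1$. The norm is continuous in $T'$, and its limit as $T'\to0$ depends only on the data. Hence we can take $T'=T$.\qed

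\begin{Corollary}\label{Ceq}
Assume that $\Gamma$ is an equilibrium and let $y_e$ be the corresponding stationary solution. The solutions given by Theorem~\ref{T1} satisfy, after reducing $\delta$ and $T$ if necessary,
\[
\|y-y_e\|_{\Y^s}\le C\|y[0]\|_s .
\]
\end{Corollary}
\begin{proof}
For $y'=y_e$ the load \eqref{extra} vanishes. By the uniqueness in Theorem~\ref{T3}, the difference satisfies \eqref{linest} with $\sigma=s$. So the proof of \eqref{contr} applies at the level $s$.
\end{proof}

\section{Proof of the stability criterion}\label{sec_stab}
In this section $\Gamma$ is an equilibrium, all the solutions have the area and the volume of $\Gamma$, and
\[
E=\Ek+\W(\Gamma_h)-\W(\Gamma).
\]

\subsection{A gradient inequality}
For $r\ge0$ let $\mathcal H^r=\mathcal H\cap H^r$, and let $\mathcal H^{-r}$ be its dual. Let $e$ be $\kb$ minus its mean value, so that $\ip{\kb}{e}>0$. By \eqref{normalvel} below, the $L^2(\Gamma)$ gradients with respect to $h$ of the volume, of the area and of $\W$ are $1$, $\varkappa$ and $\W'$. By Appendix~\ref{app}, they are analytic maps from a neighborhood of $0$ in $H^4$ to $L^2(\Gamma)$.

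By the implicit function theorem, the small $h\in H^4$ that satisfy both constraints are the functions $h=z+\chi(z)e$, where $z=\Pi h\in\mathcal H^4$ and $\chi$ is analytic and real valued. The differential of $z\mapsto h$ is
\begin{equation}\label{tang}
\zeta\mapsto\zeta-\frac{\ip{\varkappa}{\zeta}}{\ip{\varkappa}{e}}\,e .
\end{equation}
The function $F(z)=\W(\Gamma_h)-\W(\Gamma)$ is analytic, with gradient
\[
\G(z)=\Pi\left(\W'-\frac{\ip{\W'}{e}}{\ip{\varkappa}{e}}\,\varkappa\right)\in\mathcal H .
\]
We have $\G(z)=0$ if and only if $\Gamma_h$ is an equilibrium. The operator $\G'(0)$ is the constrained second variation mentioned in Theorem~\ref{T2}.

\begin{Lemma}\label{LLS}
There is $\theta\in(0,1/2]$ such that, for $z$ and $z'$ small in $\mathcal H^4$,
\[
|F(z)|^{1-\theta}\le C|\G(z)|_{-2},\qquad|\G(z)-\G(z')|_{-4}\le C|z-z'|_0 .
\]
If $\ker\G'(0)$ consists of the normal components of the infinitesimal rigid motions, one can take $\theta=1/2$.
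\end{Lemma}
\begin{proof}
We follow the reduction of \cite{Si}. The operator $\G'(z):\mathcal H^4\to\mathcal H$ is symmetric and depends continuously on $z$. By duality and interpolation, it is also bounded and continuous in $z$ as an operator from $\mathcal H$ to $\mathcal H^{-4}$ and from $\mathcal H^2$ to $\mathcal H^{-2}$. This gives the second inequality.

The operator $\G'(0)$ is a compact perturbation of $\Lambda^4$. Let $Q$ be the orthogonal projection on its kernel, which has finite dimension. Then $Q+\G'(0)$ is an isomorphism from $\mathcal H^4$ to $\mathcal H$. By duality and interpolation, it is also an isomorphism from $\mathcal H^2$ to $\mathcal H^{-2}$. Hence $\mathcal N=Q+\G$ is an analytic diffeomorphism between neighborhoods of $0$ in $\mathcal H^4$ and $\mathcal H$, and near $0$
\[
|z-z'|_2\le C|\mathcal N(z)-\mathcal N(z')|_{-2},\qquad|\G(z)-\G(z')|_{-2}\le C|z-z'|_2 .
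\]
Take $z'=\mathcal N^{-1}(Qz)$. Then $\mathcal N(z)-\mathcal N(z')=\G(z)$. So $|z-z'|_2\le C|\G(z)|_{-2}$, and $|\G|_{-2}\le C|\G(z)|_{-2}$ on the segment $[z,z']$. It follows that
\[
|F(z)-F(z')|\le C|\G(z)|^2_{-2}.
\]
{\L}ojasiewicz's inequality \cite{Lo} states that a real analytic function $F_0$ of finitely many variables with $F_0(0)=0$ satisfies $|F_0|^{1-\theta}\le C|\nabla F_0|$ near $0$, for some $\theta\in(0,1/2]$. We apply it to the restriction $F_0$ of $F\circ\mathcal N^{-1}$ to $\ker\G'(0)$. This gives
\[
|F(z')|^{1-\theta}\le C|\G(z')|_{-2}\le C|\G(z)|_{-2},
\]
and the first inequality follows.

Finally, the images of $\Gamma$ under small rigid motions give points $z$ with $F(z)=0$ and $\G(z)=0$, so that $F_0(Qz)=0$. Under the last assumption, the map from the rigid motions to $Qz\in\ker\G'(0)$ is a submersion. Then $F_0$ vanishes near $0$, and $\theta=1/2$ is admissible.
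\end{proof}

\subsection{A modified energy}
Along a solution we write $\G=\G(\Pi h(t))$ and
\[
\mathsf d=\left(\mathcal D+|\G|^2_{-2}\right)^{1/2}.
\]
By Korn's inequality in $H^1_0(\Omega)$ and the trace theorem,
\begin{equation}\label{korn}
\|v\|^2_{H^1(\Omega)}+\Ek+|\partial_th|_0^2\le C\mathcal D .
\end{equation}

\begin{Lemma}\label{Llyap}
There is $\varepsilon_1>0$ with the following property. On any time interval where $\|y[t]\|_s\le\varepsilon_1$, there is an absolutely continuous function $\mathcal E$ such that, almost everywhere,
\begin{equation}\label{lyap}
|\mathcal E-E|\le C\Ek^{1/2}|\G|_{-2},\qquad\mathcal E'\le-c_*\mathsf d^2,\qquad|\mathcal E|^{1-\theta}\le C\mathsf d .
\end{equation}
For $t<t'$ in this interval,
\begin{equation}\label{length}
|h(t')-h(t)|_0\le C\int_t^{t'}\mathsf d\le C\left(|\mathcal E(t)|^\theta+|\mathcal E(t')|^\theta\right).
\end{equation}
The constants depend neither on the solution nor on the interval.
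\end{Lemma}
\begin{proof}
We build a test field that satisfies both incompressibility conditions. Let $\psi$ be the image of $\Lambda^{-4}\G$ under \eqref{tang}. Then
\[
\ip{1}{\psi}=\ip{\varkappa}{\psi}=0,\qquad\ip{\W'}{\psi}=\ip{\G}{\Lambda^{-4}\G}\ge c_*|\G|^2_{-2}.
\]
Since $s\ge3$, the function $\partial_t\varkappa$ is bounded in $L^2(\Gamma)$. With Lemma~\ref{LLS} we get
\[
|\psi|_2\le C|\G|_{-2},\qquad|\partial_t\psi|_0\le C\left(|\partial_th|_0+|\G|_{-2}\right).
\]
With the lifting $W$ of \eqref{lift}, define $\varphi$ by
\[
\varphi\circ X=\mathsf B\,W\left(\mathsf B^{-1}\mathsf A\left(\psi N-\nabla\Delta^{-1}(\varkappa\psi)\right)\right).
\]
By \eqref{nanson}, the argument of $W$ has normal component $\psi$, so its flux vanishes. The field $\varphi$ belongs to $H^1_0(\Omega)$ and is divergence free. By \eqref{piola}, $\div_{\Gamma(t)}\varphi=0$. Moreover $Jn\cdot(\varphi\circ\eta)=\psi$.

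The matrices $\mathsf A$, $\mathsf B$, $\mathsf B^{-1}$ and their first derivatives in space and time are bounded. So \eqref{lift} gives
\[
\|\varphi\|_{H^1(\Omega)}+|\varphi\circ\eta|_1\le C|\G|_{-2},\qquad
\|\partial_t(\varphi\circ X)\|_{L^2(\Omega)}+|\partial_t(\varphi\circ\eta)|_0\le C\mathsf d .
\]
Let $\mathcal I=\int_\Omega\rho\,v\cdot\varphi+\int_{\Gamma(t)}v\cdot\varphi$. We test \eqref{sys} with $\varphi$. Both pressures disappear, and the transport theorem gives
\[
\mathcal I'=\int_\Omega\rho\,v\cdot\dot\varphi+\int_{\Gamma(t)}v\cdot\dot\varphi
-2\int_\Omega\mu\,Dv:D\varphi-2\nu\int_{\Gamma(t)}D_{\Gamma(t)}v:D_{\Gamma(t)}\varphi-\ip{\W'}{\psi}.
\]
In the bulk, $\dot\varphi\circ X=\partial_t(\varphi\circ X)+((v\circ X-\partial_tX)\cdot\nabla^X)(\varphi\circ X)$, and the analogous formula holds on the membrane. The fields $\partial_tX$ and $v\circ\eta$ are bounded, and $v$ is bounded in $H^1(\Omega)\subset L^4(\Omega)$. By \eqref{korn} and Young's inequality,
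\[
\mathcal I'\le C\mathcal D^{1/2}\mathsf d-c_*|\G|^2_{-2}\le C\mathcal D-\frac{c_*}2|\G|^2_{-2}.
\]
The regularity of $\Y^s$ justifies \eqref{energy}, so $E'=-\mathcal D$. For a small fixed $\kappa>0$, the function $\mathcal E=E+\kappa\mathcal I$ satisfies the first two inequalities of \eqref{lyap}. The quantity $\Ek+|\mathcal I|$ is bounded and is at most $C\mathsf d^2$. The third inequality thus follows from Lemma~\ref{LLS}.

The function $\mathcal E$ is nonincreasing. Where it does not vanish, \eqref{lyap} gives
\[
\frac{d}{dt}\left(\operatorname{sign}(\mathcal E)\,|\mathcal E|^\theta\right)=\theta|\mathcal E|^{\theta-1}\mathcal E'\le-c_*\mathsf d .
\]
On an interval where it vanishes, $\mathsf d=0$. Together with \eqref{korn}, this proves \eqref{length}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
\emph{Continuation.} We fix $\delta$ and $T$ as in Theorem~\ref{T1} and Corollary~\ref{Ceq}, with $R=1$. Let
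\[
x(t)=\|y[t]\|_s,\qquad x_-=|h|_0+\Ek^{1/2},\qquad
x_+=|h|_{s+5/2}+|\partial_th|_{s+1/2}+|\tau|_{s+3/2}+\|u\|_{H^{2,s-1}} .
\]
If $x(t_j)\le\delta$, the solution extends to $[t_j,t_j+T]$. By Corollary~\ref{Ceq}, on this interval $x\le Cx(t_j)$ and $\int x_+^2\le Cx(t_j)^2$. So there is $t_{j+1}\in(t_j+T/2,t_j+T)$ such that $x_+(t_{j+1})\le Cx(t_j)$.

The space defined by $x_+$ is compactly embedded in the space defined by $x$, and $x_-$ controls the $L^2$ norms of the four components of the state. By Ehrling's lemma,
\[
x(t_{j+1})\le\tfrac12x(t_j)+Cx_-(t_{j+1}).
\]
This is the point where the smoothing due to the bulk fluid is used for large times.

We iterate from $t_0=0$. If $\varepsilon>0$ is small enough and $x(0)+x_-(0)<\varepsilon$, there are two possibilities. Either the continuous function $x_-$ reaches $\varepsilon$ at a first time $t_*$ of the interval of existence, or the solution is global with $x_-<\varepsilon$, and we put $t_*=\infty$. In both cases
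\begin{equation}\label{hl}
x(t)\le C\Big(x(0)+\sup_{[0,t]}x_-\Big)\qquad(t<t_*).
\end{equation}
We fix $\varepsilon$ so small that Lemma~\ref{Llyap} applies on $[0,t_*)$. If $\Gamma$ is a local minimizer, we also require $\W(\Gamma_{h(t)})\ge\W(\Gamma)$ on this interval, which is possible by \eqref{hl}.

\emph{Solutions with $t_*=\infty$.} The function $\mathcal E$ is bounded. By \eqref{length}, $\mathsf d$ is integrable on $(0,\infty)$ and $h(t)$ has a limit $h_\infty$ in $L^2(\Gamma)$. As $h$ is bounded in $H^{s+2}$, the convergence holds in $H^{s+1}\subset H^4$.

Along some sequence of times tending to infinity, $\mathsf d$ tends to $0$. Hence $\G(\Pi h_\infty)=0$, so $\Gamma_{h_\infty}$ is an equilibrium, and $\W(\Gamma_{h_\infty})=\W(\Gamma)$ by Lemma~\ref{LLS}. Along the same sequence, $\mathcal E$ and $E$ tend to $0$ by \eqref{lyap}. Both functions are nonincreasing, so
\begin{equation}\label{Epos}
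\mathcal E\ge0\quad\text{and}\quad E\ge0\qquad\text{on }[0,\infty).
\end{equation}
By \eqref{lyap}, $\mathcal E'\le-c_*\mathcal E^{2-2\theta}$. Thus $\mathcal E$ decays like a negative power of $1+t$, and exponentially if $\theta=1/2$. Moreover
\[
|h(t)-h_\infty|_0\le C\mathcal E(t)^\theta,\qquad
E(t)=\int_t^\infty\mathcal D\le C\mathcal E(t),\qquad
\Ek(t)\le E(t)+C|h(t)-h_\infty|_0 .
\]
After interpolation with the bound in $H^{s+2}$, we obtain the rates stated in the theorem.

\emph{Stability.} Assume that $\Gamma$ is a local minimizer. For $t<t_*$ we have
\[
0\le\Ek(t)\le E(t)\le E(0)\le Cx(0).
\]
So $|\mathcal E(t)|\le Cx(0)^{1/2}$ by \eqref{lyap}, and \eqref{length} gives $x_-(t)\le Cx(0)^{\theta/2}$. If $x(0)$ is small, this bound is less than $\varepsilon/2$, and therefore $t_*=\infty$. Then \eqref{hl} and the previous step prove the first part of the theorem.

\emph{Instability.} If $\Gamma$ is not a local minimizer, there are functions $h^0$, arbitrarily small in $H^{s+2}$, that satisfy both constraints and $\W(\Gamma_{h^0})<\W(\Gamma)$. With $v^0=0$ we have $E(0)<0$, which is incompatible with \eqref{Epos}. Hence $t_*<\infty$.\qed

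\appendix
\section{Formulas for the change of variables}\label{app}
We derive here the equations of Section~\ref{sec_cv}. For $j=1,2$, let $\Theta_j$ be any smooth function of $(x,h,\dots,\nabla^jh)$. The quantities $d\eta$, $J$, $n$, $P$, $\mathsf A$ and $\mathsf A^{-1}$ are of type $\Theta_1$. For a function $w$ on $\Gamma_h$ we have $(\nabla_{\Gamma_h}w)\circ\eta=\Theta_1\nabla(w\circ\eta)$, which reduces to $\nabla w$ for $h=0$. In particular $S$ and $\varkappa$ have the form $\Theta_1\nabla^2h+\Theta_1$.

\paragraph{Kinematics.}
We have $Jn\cdot N=\det(I+\phi\bar S)=1/\partial_h\phi$ and $\partial_t\eta=\partial_h\phi\,(\partial_th)N$. So the normal velocity of $\Gamma_h$ is
\begin{equation}\label{normalvel}
\partial_t\eta\cdot n=J^{-1}\partial_th ,
\end{equation}
and the third formula of \eqref{unknowns} expresses that $\mathcal V=v\cdot n$. If $w\circ\eta=\mathsf A(\zeta+\psi N)$ with $\zeta$ tangent, the Piola identity on surfaces gives
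\begin{equation}\label{piola}
J\,(\div_{\Gamma_h}w)\circ\eta=\div\zeta+\varkappa\psi .
\end{equation}
This proves \eqref{inext}. In the bulk, $(\det\nabla X)(\div v)\circ X=\div u$, and the chain rule gives \eqref{deff}. Nanson's formula $(\mathsf B^{-1})^*N=Jn$ implies
\begin{equation}\label{nanson}
N\cdot\mathsf B^{-1}\mathsf A\zeta=N\cdot\zeta\qquad(\zeta\in\mathbb R^3).
\end{equation}
Hence the field $k$ of \eqref{defk} is tangent.

\paragraph{Inertia.}
The vector $v\circ\eta-\partial_t\eta$ is tangent to $\Gamma_h$, so it equals $d\eta(\mathsf u)$ for a tangent field $\mathsf u$ of type $\Psi$. The material derivative becomes $D_t=\partial_t+\mathsf u\cdot\nabla$, and $D_t\Theta_1=\Psi\cdot(1,\nabla\partial_th)$. From $v\circ\eta=\mathsf A\tau+J^{-1}(\partial_th)n$ and $n\cdot\mathsf A\tau=0$ we get
\begin{align*}
Jn\cdot(\dot v\circ\eta)&=JD_t(J^{-1}\partial_th)-J(\mathsf A\tau)\cdot D_tn=\partial_{tt}h+\beta\cdot\nabla\partial_th+\Psi,\\
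\mathsf A^{-1}P(\dot v\circ\eta)&=\mathsf A^{-1}\left(PD_t(\mathsf A\tau)+J^{-1}(\partial_th)D_tn\right)=\partial_t\tau+\Psi\cdot(1,\nabla\tau,\nabla\partial_th),
\end{align*}
where $\beta$ is tangent and of type $\Psi$.

\paragraph{Surface stress.}
Since $D_{\Gamma_h}(\psi n)=\psi S$, we have $(D_{\Gamma_h}v)\circ\eta=\Theta_1\nabla\tau+\Psi$. This expression contains no derivative of $\partial_th$. Omitting the composition with $\eta$, we deduce
\begin{align*}
Jn\cdot\div_{\Gamma_h}D_{\Gamma_h}v&=-J\,S:D_{\Gamma_h}v=\Psi\cdot(1,\nabla\tau),\\
\mathsf A^{-1}P\div_{\Gamma_h}D_{\Gamma_h}v&=\bar P\div D\tau+\Phi\cdot\nabla^2\tau+\Psi\cdot(1,\nabla\tau,\nabla^3h,\nabla\partial_th).
\end{align*}
Next, $-\div_{\Gamma_h}(\varpi P)=\varpi\varkappa n-\nabla_{\Gamma_h}\varpi$, with
\[
J\varpi\varkappa=(\pi+c)(\kb+\Phi),\qquad\mathsf A^{-1}\nabla_{\Gamma_h}\varpi=\nabla\pi+\Phi\cdot\nabla\pi .
\]

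\paragraph{Bending.}
As $\varkappa$ is affine in $\nabla^2h$, formula \eqref{helfrich} gives
\begin{equation}\label{bend}
J\W'=\Theta_1\nabla^4h+\Theta_2\nabla^3h+\Theta_2 .
\end{equation}
The linearization of $\varkappa$ at $h=0$ is $-\Delta h-|\bar S|^2h$. So the linearization of $J\W'$ is $\Delta^2h$ plus an operator of order two. Freezing the coefficients of $\nabla^4h$ and $\nabla^3h$ in \eqref{bend} at $h=0$, we obtain
\[
J\W'=\Delta^2h+\alpha:\nabla^4h+\Phi\cdot\nabla^3h+\Psi ,
\]
where $\alpha$ is of type $\Theta_1$ and vanishes for $(h,\nabla h)=0$.

Applying $Jn\,\cdot$ and $\mathsf A^{-1}P$ to the last equation of \eqref{sys} now gives \eqref{normal} and \eqref{tangent}. A multiplication by $\bar P$ makes each term of \eqref{tangent} tangent.

Finally, the coefficients in \eqref{bend} and in the expressions of $J$ and $\varkappa$ are smooth in $x$, holomorphic in $(h,\nabla h)$ in a fixed complex neighborhood of $0$, and polynomial in $\nabla^2h$. Since $H^4\subset C^2(\Gamma)$, the area, $\W$, $\varkappa$ and $\W'$ are analytic functions of $h$ near $0$ in $H^4$, with values in $\mathbb R$ or in $L^2(\Gamma)$.

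\end{document}
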